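\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fl}{fl}
\numberwithin{equation}{section}

\begin{document}

\title[The supersingular locus in the parahoric case]{The supersingular locus in Siegel modular varieties with parahoric level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supersingular locus in the moduli space of $g$-dimensional abelian varieties with a parahoric level structure at $p$. For even $g$ we give a closed formula for its dimension, valid for a proportion of the levels which tends to $1$ as $g$ grows. The formula shows that the superspecial Kottwitz-Rapoport strata, which account for the dimension at Iwahori level, often fail to do so at other levels. For all $g$ and all levels we express the dimension in terms of the Iwahori case, up to an explicit error.
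\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k=\overline{\mathbb F}_p$, and let $g\ge 2$. The parahoric level structures on the Siegel modular variety of genus $g$ are indexed by the non-empty subsets $J=\{j_0<\dots<j_r\}$ of $I=\{0,\dots,g\}$. We write $\mathcal A_J$ for the corresponding moduli space over $k$ of polarized isogeny chains $A_{j_0}\to\dots\to A_{j_r}$, with a level structure away from $p$, and $\cS_J\subset\mathcal A_J$ for its supersingular locus.

Li and Oort \cite{LO} proved that $\dim\cS_{\{0\}}=[g^2/4]$. At the other extreme, G\"ortz and Yu \cite{GY2} proved that $\dim\cS_I=g^2/2$ if $g$ is even, and that $g(g-1)/2\le\dim\cS_I\le (g^2-1)/2$ if $g$ is odd. This paper is concerned with the levels in between. Put $n_i=j_i-j_{i-1}$ and
\[
\ell_J=j_0^2+\sum_{i=1}^r\binom{n_i}{2}+(g-j_r)^2,\qquad
m=\max\{2j_0,\,n_1,\dots,n_r,\,2(g-j_r)\}-1 .
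\]
Thus $\ell_J$ is the dimension of the flag variety of the reductive quotient of the parahoric group. We call $m$ the \emph{gap} of $J$. It vanishes only for $J=I$.

\begin{defn}\label{def_e}
Let $g=2h$ and assume that $j_0\le h\le j_r$. For an integer $x$ with $j_{i-1}<x\le j_i$ put
\[
\theta(x)=3x-j_{i-1}-j_i-1 .
\]
In other words, $\theta$ dilates each interval $\{j_{i-1}+1,\dots,j_i\}$ by the factor $3$ about its center. We define $e(J)$ as the sum of the $j_r-h$ largest terms of the sequence $\theta(j_0+1),\dots,\theta(j_r)$, minus $\sum_{x=h+1}^{j_r}x$.
\end{defn}

Our main result is the following (see Corollary~\ref{lower} and Section~\ref{sec_exact}).

\begin{thm}\label{main}
Let $g$ be even and assume that $g\ge 500\,m^2$. Then
\[
\dim\cS_J=\frac{g^2}{2}-\ell_J+e(J).
\]
The inequality $\ge$ holds for all even $g$ and all $J$ with $j_0\le g/2\le j_r$.
\end{thm}

We have not tried to optimize the constant. Since $I\smallsetminus J$ contains at least $m/2$ consecutive integers, the proportion of levels excluded by the hypothesis is at most $(g+1)2^{-\sqrt{g/2000}}$. So in even genus the theorem determines the dimension for almost all parahoric levels.

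For even $g$, the top-dimensional components of $\cS_I$ come from a superspecial Kottwitz-Rapoport (KR) stratum \cite{GY1}, \cite{GY2}. One might expect to compute $\dim\cS_J$ by projecting the superspecial strata to $\mathcal A_J$. This fails for a positive proportion of all levels.

\begin{cor}\label{not_ssp}
Let $g=2h\ge 500\,m^2$, and assume that $h\in J$ and $h\pm1\notin J$. Then the image in $\mathcal A_J$ of every superspecial KR stratum has dimension less than $\dim\cS_J$.
\end{cor}

Without any assumption on $g$ or $J$ we prove (Section~\ref{sec_estimate}):

\begin{thm}\label{estimate}
Write $\dim\cS_J=\dim\cS_I-\ell_J+E(J)$.
\begin{enumerate}
\item If $g$ is even, then $0\le E(J)\le 6m^2$.
\item If $g$ is odd, then $0\le E(J)\le 22m^2+3m\sqrt g$.
\end{enumerate}
\end{thm}

The order of magnitude in (1) is best possible (Example~\ref{example}). We do not obtain an exact formula when $g$ is odd, or when the gap is large compared with $\sqrt g$.

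Let us mention the earlier work closest to ours. For $g=2$, supersingular loci at parahoric level are described by Yu \cite{Yu} and by Shen, Yu and Zhang \cite{SYZ}. G\"ortz, He and Rapoport \cite{GHR} classify the basic loci of smallest and of largest possible dimension. Dimension formulas for unions of affine Deligne-Lusztig varieties were proved by He and Q.~Yu \cite{HY} at Iwahori level and by Sadhukhan \cite{Sa} at parahoric level. They need regularity assumptions on the cocharacter, which exclude the Siegel case.

The upper bound in \cite{GY2} comes from the $p$-rank $0$ locus. We need in addition a lower bound for the codimension of the supersingular locus inside a KR stratum. This codimension is the least number of downward steps in certain closed walks in the affine Weyl group; in equal characteristic this description is due to G\"ortz, Haines, Kottwitz and Reuman \cite[Section 11.3]{GHKR} (see also \cite{MST}). There are infinitely many such walks, and we use two new tools to control them. The first is a quadratic lower bound for the number of downward steps (Proposition~\ref{quadratic}). The second is a way of moving a walk close to the base alcove without changing this number (Proposition~\ref{compress}). Together they show that the dimension is attained on chains of Dieudonn\'e modules which lie between a superspecial lattice $\Theta$ and $p\Theta$. For such chains the dimension can be computed by linear algebra.

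Section 2 fixes the notation and collects known results. Section 3 introduces the walks. Theorem~\ref{estimate} is proved in Section 4. Section 5 treats the chains between $\Theta$ and $p\Theta$, and Section 6 contains the proofs of Theorem~\ref{main} and Corollary~\ref{not_ssp}.

\section{Preliminaries}

\subsection{Group-theoretic notation}

Put $n=2g$. All intervals are intervals of integers. The affine Weyl group $W_a$ of $\Sp_{2g}$ is the group of bijections $f\colon\Z\to\Z$ with
\[
f(i+n)=f(i)+n,\qquad f(1-i)=1-f(i).
\]
For $u\in I$, the simple reflection $s_u$ exchanges $u'$ and $u'+1$ for all $u'\equiv\pm u \pmod n$. We have $fs_u>f$ if and only if $f(u)<f(u+1)$.

Let $\ell_A(f)$ be the length of $f$ in the affine symmetric group, that is, the number of inversions of $f$ up to translation by $n$. Define the \emph{flux} of $f$ by
\[
\fl(f)=\#\{i;\ i\le 0<f(i)\}+\#\{i;\ i\le g<f(i)\}.
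\]
It counts the inversions of the form $(i,1-i)$ or $(i,n+1-i)$. In a reduced word, each letter $s_0$ or $s_g$ accounts for one of these, and every other letter accounts for two classes of inversions of other kinds. Hence
\begin{equation}\label{length}
2\ell(f)=\ell_A(f)+\fl(f).
\end{equation}

Let $\tau(i)=i+g$. By Kottwitz and Rapoport \cite{KR}, the admissible set is
\[
\Adm=\{w\in W_a\tau;\ i\le w(i)\le i+n\text{ for all }i\}.
\]
They also show that the same inequalities define the admissible set of $\GL_n$ for the coweight $(1^{(g)},0^{(g)})$, whose maximal elements are translations of length $g^2$.

Let $\tilde J=\pm J+n\Z$. The \emph{blocks} of $J$ are the intervals $(u,u']$, where $u<u'$ are consecutive elements of $\tilde J$. Each block has at most $m+1$ elements. Note that $j_0\le m$ and $g-j_r\le m$. The group $W_J$ generated by the $s_u$ with $u\notin J$ is the stabilizer of all blocks, and its longest element has length $\ell_J$. Let ${}^J\!\Adm$ be the set of $w\in\Adm$ which are minimal in $W_Jw$.

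For $w\in\Adm$ we always write $w=v\tau$ and $f=v^{-1}$. Then $w\in{}^J\!\Adm$ if and only if $f$ is increasing on every block.

\subsection{Lattice chains}

Let $\mathcal O=W(k)$ and $L=\mathcal O[1/p]$, with Frobenius $\sigma$. Give $L^n$ the basis $e_1,\dots,e_n$ and the symplectic form with $\langle e_i,e_{n+1-i}\rangle=1$ for $1\le i\le g$ and $\langle e_i,e_j\rangle=0$ for $i+j\ne n+1$. Define $e_i$ for all $i\in\Z$ by $e_{i+n}=pe_i$, and let $\Lambda_u$ be the lattice spanned by the $e_i$ with $i>u$. Then $\Lambda_u^\vee=\Lambda_{-u}$.

Elements $y$ of $W_a$ or $W_a\tau$ are represented by maps $e_i\mapsto\pm e_{y(i)}$. For $\tau$ we take the sign $+$ if $1\le i\le g$ and $-$ if $g<i\le n$. Then $\Phi=\tau\sigma$ makes $L^n$ a polarized supersingular isocrystal.

Let $P_J\subset\Sp_{2g}(L)$ be the stabilizer of $(\Lambda_u)_{u\in\tilde J}$. We view $\Sp_{2g}(L)/P_J$ as the space of self-dual lattice chains $M=(M_u)_{u\in\tilde J}$. It is an ind-perfect scheme \cite{Zhu}, \cite{BS}, and all varieties below are taken up to perfection. Put
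\[
X_J=\{M;\ pM_u\subset\Phi M_u\subset M_u\text{ for all }u\in J\}.
\]
By duality and periodicity these inclusions then hold for all $u\in\tilde J$. The space $X_I$ is the union over $w\in\Adm$ of the affine Deligne-Lusztig varieties
\[
X_w=\{M;\ (M,\Phi M)=(\gamma\Lambda,\gamma w\Lambda)\text{ for some }\gamma\in\Sp_{2g}(L)\}.
\]
The operators $\Phi$ and $p\Phi^{-1}$ are topologically nilpotent, so both vanish on each line $M_{i-1}/M_i$. Thus $X_w\ne\emptyset$ forces $i<w(i)<i+n$ for all $i$, which means that
\begin{equation}\label{bounded}
|f(i)-i|<g\quad\text{for all }i.
\end{equation}
Let $\pi\colon X_I\to X_J$ be the projection.

\begin{prop}\label{known}
\begin{enumerate}
\item $\dim\cS_J=\dim X_J$.
\item $X_J$ is the union of the $\pi(X_w)$ with $w\in{}^J\!\Adm$.
\item For $w\in{}^J\!\Adm$, the restriction of $\pi$ to $X_w$ has finite fibers.
\end{enumerate}
\end{prop}

\begin{proof}
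Part (1) follows from Rapoport-Zink uniformization \cite[Theorem 6.30]{RZ} and Dieudonn\'e theory; see \cite[Section 3]{Zhu}. Part (2) is due to G\"ortz and He \cite{GH}, together with \cite[Theorem 6.1]{He}; see \cite[Section 2.5]{GHR}. Part (3) follows from the finiteness of the map from the KR stratum of $w$ in $\mathcal A_I$ onto its image in $\mathcal A_J$; see \cite[Sections 6, 7]{HR} and \cite{SYZ}.
\end{proof}

The fibers of $\pi$ have dimension at most $\ell_J$. So
\begin{equation}\label{trivial}
\dim X_I-\ell_J\le\dim X_J\le\dim X_I .
\end{equation}

\subsection{An application of Lang's theorem}

The next lemma is a variant of the method of \cite[Section 11]{GHKR}.

\begin{lm}\label{lang}
Let $P$ be a parahoric subgroup with $\Phi P\Phi^{-1}=P$, and let $O$ be a $P$-orbit of lattice chains. Let $R\subset O\times\Phi O$ be locally closed and $P$-stable, and let $R_0\subset \Phi O$ be its fiber over some point of $O$. Then $X=\{M\in O;\ (M,\Phi M)\in R\}$ is non-empty if and only if $R_0$ is, and $\dim X=\dim R_0$.
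\end{lm}

\begin{proof}
Replace $P$ by a finite-dimensional quotient through which it acts on $O$ and $\Phi O$, and to which $\gamma\mapsto\gamma^\Phi=\Phi\gamma\Phi^{-1}$ descends. Let
\[
Z=\{(\gamma,M)\in P\times O;\ (\gamma M,\Phi M)\in R\}.
\]
The obvious map $Z\to R$ is surjective, with fibers of dimension $\dim P-\dim O$. So $\dim Z=\dim P+\dim R_0$. By Lang's theorem, every $\gamma\in P$ can be written as $(\gamma_1^\Phi)^{-1}\gamma_1$, and then $M\mapsto\gamma_1M$ identifies the fiber of $Z\to P$ over $\gamma$ with $X$. So $\dim Z=\dim P+\dim X$.
\end{proof}

\section{Closed walks}

Throughout this section we fix $w=v\tau\in\Adm$ and a reduced word $v=s_{u_1}\cdots s_{u_l}$.

\subsection{The dimension of $X_w$}

\begin{defn}
A \emph{walk} is a sequence $y=y_0,y_1,\dots,y_l$ in $W_a$ in which each step is of one of the following kinds:
\begin{itemize}
\item an \emph{up step}: $y_t=y_{t-1}s_{u_t}>y_{t-1}$;
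\item a \emph{down step}: $y_t=y_{t-1}s_{u_t}<y_{t-1}$;
\item a \emph{fold}: $y_t=y_{t-1}>y_{t-1}s_{u_t}$.
\end{itemize}
Up steps and down steps are called \emph{moves}. The walk is \emph{closed} if $y_l=\tau y\tau^{-1}$, that is,
\begin{equation}\label{closed}
y_l(i+g)=y(i)+g\quad\text{for all }i.
\end{equation}
A closed walk has equally many up steps and down steps, because $\ell(y_l)=\ell(y)$. We denote this number by $N$.
\end{defn}

\begin{prop}\label{walks}
The dimension of $X_w\cap P_IyP_I/P_I$ is the maximum of $\ell(w)-N$ over the closed walks starting at $y$. The intersection is empty if there is no such walk.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lang} to $P_I$, and shift the numbering of the second chain by $g$. This replaces the intersection by the variety of points of $P_I\tau y\tau^{-1}P_I/P_I$ in relative position $v$ to $yP_I$. Each such point is joined to $yP_I$ by a unique gallery of type $(u_1,\dots,u_l)$. As in \cite{De}, we sort the galleries according to the $P_I$-orbits of their members. The pieces are indexed by the closed walks starting at $y$. An up step contributes $\mathbb A^1$, a fold $\mathbb G_m$, and a down step a point.
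\end{proof}

\subsection{Wires and labels}

Fix a closed walk. At time $t$, position $i\in\Z$ is occupied by the \emph{wire} $s_{u_1}\cdots s_{u_t}(i)$ and by the \emph{label} $y_t(i)$. We say that the wire carries the label.

Wire $i$ starts at position $i$ and ends at position $f(i)$. In step $t$ the wires at positions $u,u+1$ cross, for all $u\equiv\pm u_t\pmod n$. These pairs of positions are disjoint, and they form at most two classes modulo $n$. As the word is reduced, at each crossing the wire with the smaller number goes to the right.

In a move, two crossing wires keep their labels, so the labels change places. In a fold, the labels stay in place, and the left one is the larger. In both cases, \emph{the label of the wire going to the right does not increase}.

For a label $a$, let $p_0(a)$ and $p_1(a)$ be its initial and final positions. Let $D(a)$ be the number of times that $a$ moves to the left past a larger label, and $U(a)$ the number of times that it moves to the left past a smaller one. Since there are $2N$ moves,
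\begin{equation}\label{total}
\sum_{a\bmod n}\bigl(D(a)+U(a)\bigr)\le 4N .
\end{equation}

\begin{lm}\label{label}
At any time, at most $D(a)$ of the wires $i\le p_0(a)$ lie strictly to the right of the label $a$ and carry a label larger than $a$.
\end{lm}

\begin{proof}
Call the wires $i\le p_0(a)$ marked. The number in question is $0$ at time $0$. We examine the effect of a single crossing. A crossing entirely to the left of $a$ has none.

Suppose that both positions lie to the right of $a$. If both wires are marked, or neither is, the number is unchanged. If exactly one is marked, then it is the one going to the right, and its label does not increase.

Suppose that $a$ is at the left position of the crossing. After a fold, the wire at the right position carries a label smaller than $a$. After a move, there is one wire fewer to the right of $a$. So the number does not increase.

Suppose that $a$ is at the right position. A fold changes nothing to the right of $a$. A move brings one new wire there, and this wire can only be counted if $a$ has passed a larger label.
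\end{proof}

\begin{cor}\label{barrier}
Let $q<q'$ be positions whose labels never move, and assume that $y(q)<y(q')$. Then there is no $i\le q$ with $f(i)\ge q'$.
\end{cor}

\begin{proof}
Such a wire would be at position $q'$ at some time. This contradicts Lemma~\ref{label} for $a=y(q)$.
\end{proof}

\subsection{Long wires force many moves}

Assume that $m<g$. We call the wire $i$ \emph{long} if $|f(i)-i|\ge g-m$. Let $\nu$ be the number of long wires in $[1,g]$. By the symmetry of $f$, this is also the number of classes $i\bmod n$ with $f(i)-i\ge g-m$.

\begin{prop}\label{quadratic}
If $\nu\ge 2m$, then every closed walk satisfies $16N\ge(\nu-2m)^2$.
\end{prop}

\begin{proof}
By \eqref{closed} and periodicity,
\[
p_0(a+g)=p_1(a)+g,\qquad p_1(a+g)=p_0(a)+g .
\]
Hence $\delta(a)=2a-p_0(a)-p_1(a)$ depends only on $a$ modulo $g$.

Say that the wire $i$ \emph{passes} $a$ if $i\le p_0(a)$ and $f(i)>p_1(a)$. Let $b$ be the final label of such a wire, so that $p_1(b)>p_1(a)$. By Lemma~\ref{label}, we have $b>a$ for at most $D(a)$ of these wires. If $b<a$ and $p_0(b)<p_0(a)$, then $a$ has moved to the left past $b$; this accounts for at most $U(a)$ wires. In all remaining cases $b<a$, $p_0(b)>p_0(a)$ and $p_1(b)>p_1(a)$, so that $\delta(b)<\delta(a)$.

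Now fix $a$, and write $p_0,p_1$ for its positions. There are $\nu$ wires $i\in(p_1-g,p_1+g]$ with $f(i)-i\ge g-m$. Discard those in $(p_1-g,p_1-g+m]$ and those in $(p_0,p_0+m]$. A remaining wire with $i\le p_0$ has $f(i)>p_1$, so it passes $a$. A remaining wire with $i>p_0$ has $i\le p_1+g$ and $f(i)>p_0+g$, so it passes $a+g$. We have found at least $\nu-2m$ wires, each passing $a$ or $a+g$. They are pairwise incongruent modulo $n$, and hence so are their final labels.

Choose representatives $a_1,\dots,a_g$ of the labels modulo $g$ with $\delta(a_1)\le\dots\le\delta(a_g)$. At most $2(j-1)$ classes $b\bmod n$ satisfy $\delta(b)<\delta(a_j)$. Therefore
\[
D(a_j)+U(a_j)+D(a_j+g)+U(a_j+g)\ge \nu-2m-2(j-1).
\]
We sum over $j$ and use \eqref{total} and $\nu\le g$. This gives
\[
4N\ge\sum_{j\ge0}\max(\nu-2m-2j,\,0)\ge\frac{(\nu-2m)^2}{4}.\qedhere
\]
\end{proof}

\section{An estimate for all levels}\label{sec_estimate}

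\subsection{Two bounds for the length}

The following lemma refines the upper bound $[g^2/2]$ for the dimension of the $p$-rank $0$ locus proved in \cite{GY2}; for other $p$-ranks see Hamacher \cite{Ha}.

\begin{lm}\label{prank}
If $f\in W_a$ satisfies \eqref{bounded}, then $\fl(f)\le g$ and $2\ell(f)\le g^2-g+\fl(f)$.
\end{lm}

\begin{proof}
By symmetry, at most $g$ classes $i\bmod n$ have $f(i)>i$. For each of them, $[i,f(i))$ contains at most one multiple of $g$. So $\fl(f)\le g$.

The element $f\tau$ is admissible for $\GL_n$. It therefore lies below a translation of length $g^2$, and is obtained from this translation by multiplying with $g^2-\ell_A(f)$ reflections. Its image in $S_n$ is thus a product of that many transpositions. By \eqref{bounded} this image has no fixed point, so $g^2-\ell_A(f)\ge g$. Now use \eqref{length}.
\end{proof}

\begin{lm}\label{sort}
Let $m<g$. Assume that $f$ satisfies \eqref{bounded} and is increasing on every block. Then there is an $f'\in W_a$ satisfying \eqref{bounded} such that
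\[
\ell(f')\ge\ell(f)+\ell_J-m\nu,\qquad \fl(f')\le\fl(f)+2m .
\]
\end{lm}

\begin{proof}
Call $i$ safe if $|f(i)-i'|<g$ for all $i'$ in the block of $i$. A wire which is not safe is long. Since $f$ is increasing on a block, the safe elements of the block form an interval. Let $\rho\in W_J$ reverse each of these intervals, and put $f'=f\rho$. Then $f'$ satisfies \eqref{bounded}, and $\ell(f')=\ell(f)+\ell(\rho)$ because $f$ is minimal in $fW_J$.

If the block $(j_{i-1},j_i]$ has $c$ unsafe elements, it contributes $\binom{n_i}2-\binom{n_i-c}{2}\le cm$ to $\ell_J-\ell(\rho)$. If $(0,j_0]$ has $c$ unsafe elements, the block $(-j_0,j_0]$ contributes $j_0^2-(j_0-c)^2\le cm$. The same applies to $(j_r,g]$. Hence $\ell_J-\ell(\rho)\le m\nu$. Only the last two blocks affect the flux, and they change it by at most $j_0+g-j_r\le2m$.
\end{proof}

By Propositions~\ref{known} and \ref{walks} there are $w\in{}^J\!\Adm$ and a closed walk with
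\[
\dim X_J=\dim\pi(X_w)=\ell(w)-N .
\]
We call such a walk \emph{optimal}. If $m<g$, the two lemmas show that an optimal walk satisfies
\begin{equation}\label{key}
\dim X_J\le\frac{g^2}{2}-\ell_J+m\nu-N-\frac{g-\fl(f')}{2},\qquad \fl(f')\le g .
\end{equation}

\subsection{Proof of Theorem~\ref{estimate}}

By \eqref{trivial} we have $0\le E(J)\le\ell_J\le g^2$, so we may assume that $m<g$. Choose an optimal walk. If $\nu\ge 2m$, put $x=\nu-2m$. Then Proposition~\ref{quadratic} gives
\[
m\nu-N\le 2m^2+mx-\frac{x^2}{16}\le 6m^2 .
\]
The same bound is clear if $\nu<2m$. For even $g$ we have $\dim X_I=g^2/2$, so part (1) follows from \eqref{key}.

Let $g$ be odd. From $\dim X_I\ge g(g-1)/2$, \eqref{trivial} and \eqref{key} we get $N\le m\nu+g/2$. If $\nu\ge2m$, Proposition~\ref{quadratic} now yields $\nu^2\le20m\nu+8g$. So in any case
\begin{equation}\label{odd}
\nu\le 20m+3\sqrt g .
\end{equation}

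We bound the fibers of $\pi$ over $\pi(X_w)$ from below. Let $M\in X_w$, let $(u,u']=(j_{i-1},j_i]$, and put $H=M_u/M_{u'}$. From $(M,\Phi M)=(\gamma\Lambda,\gamma w\Lambda)$ and $w^{-1}(x)=f(x)-g$ we see that the ranks of $\Phi$ and $p\Phi^{-1}$ on $H$ are
\[
\#\{x\in(u,u'];\ f(x)>u+g\}\quad\text{and}\quad\#\{x\in(u,u'];\ f(x)\le u'-g\}.
\]
These two sets are disjoint and consist of long wires. So the common kernel $H_0$ of the two operators has dimension at least $n_i-\nu_i$, where $\nu_i$ is the number of long wires in the block.

The two operators commute and are nilpotent. Hence every complete flag in $H_0$ extends to a complete flag in $H$ which is stable under both. Choose such a flag for each $i$, keep the lattices $M_u$ for $0\le u\le j_0$ and $j_r\le u\le g$, and extend by duality and periodicity. The result is a point of $\pi^{-1}(\pi(M))$. This fiber therefore has dimension at least
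\[
\sum_i\binom{n_i-\nu_i}{2}\ge\ell_J-j_0^2-(g-j_r)^2-m\nu\ge\ell_J-2m^2-m\nu .
\]
Thus $E(J)\le 2m^2+m\nu$, and \eqref{odd} gives part (2). \qed

\section{Chains close to a superspecial lattice}\label{sec_window}

In this section $g=2h$ and $j_0\le h\le j_r$.

\subsection{The orbits $O(s)$}

Put $\Theta^c=\Lambda_{cg-h}$ for $c\in\Z$. Then
\[
\Phi\Theta^c=\Theta^{c+1},\qquad \Theta^{c+2}=p\Theta^c,\qquad(\Theta^c)^\vee=\Theta^{1-c}.
\]
Each $V^c=\Theta^c/\Theta^{c+1}$ is a symplectic $k$-vector space of dimension $2h$, for the form $p^{1-c}\langle\ ,\ \rangle$. The stabilizer of these lattices is $P=P_{\{h\}}$. It acts on $\Theta^0/\Theta^2$ through its quotient $(\Sp(V^0)\times\Sp(V^1))\ltimes\Hom(V^0,V^1)$.

A \emph{pattern} is a tuple of integers $s=(s_1,\dots,s_r)$ with $0\le s_i\le n_i$ and $\sum s_i=j_r-h$. (Simple reflections do not occur in this section.) Put $t_i=n_i-s_i$ and
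\[
\alpha_i=\sum_{i'>i}t_{i'},\qquad \beta_i=\sum_{i'\le i}s_{i'},\qquad
Y=\sum_{i<i'}s_it_{i'},\qquad Q(s)=\sum_i s_it_i-Y .
\]
Let $O(s)$ be the set of flags $\Theta^0\supset M_{j_0}\supset\dots\supset M_{j_r}\supset\Theta^2$ such that, for $0\le i\le r$,
\begin{itemize}
\item the image $A_i$ of $M_{j_i}$ in $V^0$ is isotropic of dimension $\alpha_i$;
\item $(M_{j_i}\cap\Theta^1)/\Theta^2=B_i^\perp$, where $B_i\subset V^1$ is isotropic of dimension $\beta_i$.
\end{itemize}
The colength of $M_{j_i}$ in $\Theta^0$ is $h+j_i$. Since $\beta_0=\alpha_r=0$, we have $M_{j_0}\subset M_{j_0}^\vee$ and $pM_{j_r}^\vee\subset M_{j_r}$. So each such flag defines a self-dual chain of type $J$.

Suppose that the flags $A_\bullet$ and $B_\bullet$ are given. Then $M_{j_{i-1}}$ is obtained from $M_{j_i}$ by lifting $t_i$ vectors modulo $B_{i-1}^\perp$. Thus $O(s)$ is fibered over the product of two varieties of isotropic flags, and the fibers are affine spaces of dimension $\sum t_i\beta_{i-1}=Y$. The group $\Hom(V^0,V^1)$ acts transitively on them, so $O(s)$ is a single $P$-orbit. The base has dimension
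\begin{equation}\label{base}
h^2-j_0^2-\sum_i\binom{t_i}2+h^2-(g-j_r)^2-\sum_i\binom{s_i}2=\frac{g^2}2-\ell_J+\sum_i s_it_i .
\end{equation}

Put $\alpha^*=\max\{\alpha_i;\ \beta_i>0\}$ and $\beta^*=\max\{\beta_i;\ \alpha_i>0\}$, where an empty maximum is $0$. We call $s$ \emph{narrow} if $\alpha^*+\beta^*\le h$.

\begin{lm}\label{orth}
Fix isotropic subspaces $B_0\subset\dots\subset B_r$ of dimensions $\beta_i$ in a symplectic space of dimension $2h$. In the variety of isotropic flags $A_0\supset\dots\supset A_r$ of dimensions $\alpha_i$, the locus where $A_i\perp B_i$ for all $i$ is non-empty, of codimension at most $Y$. If $s$ is narrow, the codimension equals $Y$. The same holds with the roles of $A_\bullet$ and $B_\bullet$ exchanged.
\end{lm}

\begin{proof}
The locus contains every flag inside a Lagrangian subspace containing $B_r$. Describe $A_\bullet$ by independent, pairwise orthogonal vectors $x_1,x_2,\dots$, where $A_i$ is spanned by the first $\alpha_i$ of them. The conditions read $x_c\perp C_c$, where $C_c=B_{i-1}$ for $\alpha_i<c\le\alpha_{i-1}$. These are $\sum\dim C_c=Y$ equations, which proves the first assertion.

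Let $s$ be narrow and $Y>0$. We have $C_1\supset C_2\supset\cdots$, with $\dim C_1=\beta^*$ and $C_c=0$ for $c>\alpha^*$. We must show that the solutions $(x_1,\dots,x_{\alpha^*})$ depend on at most $\sum d_c$ parameters, where $d_c=2h-(c-1)-\dim C_c$.

Call $c$ special if $x_c\in\operatorname{span}(x_1,\dots,x_{c-1})+C_1$, and fix the set of special indices. Let $z_c$ be the number of special indices less than $c$. Then $\operatorname{span}(x_1,\dots,x_{c-1})\cap C_1$ has dimension $z_c$. Once the earlier vectors are chosen, $x_c$ therefore depends on at most $d_c+z_c$ parameters. If $c$ is special, it depends on at most
\[
c-1+\beta^*\le d_c-(2h-2\beta^*-2c+2)
\]
parameters. So each special index $c$ changes the bound $\sum d_c$ by at most
\[
(\alpha^*-c)-(2h-2\beta^*-2c+2)\le 2(\alpha^*+\beta^*-h)-2<0 .
\]
This proves the second assertion. The last one follows by reversing the order of the indices.
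\end{proof}

\begin{prop}\label{window}
For every pattern $s$,
\[
\dim\bigl(X_J\cap O(s)\bigr)\ge\frac{g^2}2-\ell_J+Q(s),
\]
with equality if $s$ is narrow.
\end{prop}

\begin{proof}
Fix $M\in O(s)$. By Lemma~\ref{lang}, we have to find the dimension of the set of $M'\in\Phi O(s)$ with $pM_u\subset M'_u\subset M_u$ for all $u\in J$. The lattices $M'_{j_i}$ lie between $\Theta^3$ and $\Theta^1$. They determine isotropic flags $A'_\bullet$ in $V^1$ and $B'_\bullet$ in $V^2$.

Since $M_{j_i}\supset\Theta^2$, the inclusion $M'_{j_i}\subset M_{j_i}$ is equivalent to $A'_i\perp B_i$. Since $pM_{j_i}\subset\Theta^2$, the inclusion $pM_{j_i}\subset M'_{j_i}$ is equivalent to $pA_i\perp B'_i$. So our set is the inverse image in $\Phi O(s)$ of a product of two loci as in Lemma~\ref{orth}. Its codimension is at most $2Y$, and equals $2Y$ if $s$ is narrow. The dimension of $\Phi O(s)$ is \eqref{base} plus $Y$.
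\end{proof}

\subsection{The best pattern}

\begin{lm}\label{greedy}
The maximum of $Q(s)$ over all patterns is $e(J)$.
\end{lm}

\begin{proof}
Put $S=j_r-h$. We have $Y=\sum s_i(j_r-j_i)-\frac12(S^2-\sum s_i^2)$, and therefore
\[
Q(s)=\sum_i\Bigl(s_i\bigl(n_i+j_i+\tfrac12\bigr)-\tfrac32s_i^2\Bigr)-\Bigl(Sj_r-\binom S2\Bigr).
\]
The last bracket equals $\sum_{x=h+1}^{j_r}x$. The values of $\theta$ on $(j_{i-1},j_i]$ are $n_i+j_i+2-3c$ for $1\le c\le n_i$, so the $i$-th summand is the sum of the $s_i$ largest of them. The total is maximal when the $S$ selected values are the largest of all.
\end{proof}

\begin{cor}\label{lower}
We have $\dim\cS_J\ge g^2/2-\ell_J+e(J)$. \qed
\end{cor}

\begin{eg}\label{example}
For $g=4$ and $J=\{0,2,4\}$ the values of $\theta$ are $0,3,2,5$. So $e(J)=1$ and $\dim\cS_J\ge7$.

Next, let $J$ consist of $h$ and all $u\in I$ with $|u-h|\ge 3c$, where $1\le c\le h/3$. Two blocks of size $3c$ meet at $h$. Take $s_i=c$ and $s_{i+1}=2c$ on these, and take the entries $0$ to their left and $1$ to their right. This gives $E(J)\ge 3c^2=(m+1)^2/3$.
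\end{eg}

\section{The dimension of the supersingular locus}\label{sec_exact}

\subsection{Compressing a walk}

Let $g=2h$, and consider a closed walk for $w$ starting at $y$. We call $j\in[1,h]$ \emph{quiet} if no move involves a position congruent to $j$ or $1-j$ modulo $g$. Each move excludes at most two values of $j$, so all but at most $4N$ values are quiet. If $j$ is quiet, the labels at these positions never move, and \eqref{closed} gives
\begin{equation}\label{quiet}
y(j+cg)=y(j)+cg,\qquad y(1-j+cg)=1-y(j)+cg\qquad(c\in\Z).
\end{equation}

\begin{prop}\label{compress}
Let $j$ be quiet, and assume that $y(j)\le 0$. Then there is a closed walk for $w$ with the same number $N$ whose starting point $\bar y$ satisfies
\begin{gather*}
\bar y([1,g])\subset(-h,3h],\\
\bar y([1,j])\subset(-h,h],\qquad \bar y((g-j,g])\subset(h,3h].
\end{gather*}
\end{prop}

\begin{proof}
Divide $\Z$ into the intervals $S_c=(-j,j]+cg$ and $T_c=(j,g-j]+cg$. The labels at the end points of the $S_c$ never move, so every label stays in one of these intervals throughout the walk. Define the \emph{layer} of a label $a$ by
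\[
\kappa(a)=\begin{cases}
c&\text{if $a$ stays in $S_c$},\\
c&\text{if $a$ stays in $T_c$ and $a\le h+cg$},\\
c+1&\text{if $a$ stays in $T_c$ and $a>h+cg$}.
\end{cases}
\]
By \eqref{closed}, the interval in which $a+g$ stays is the translate by $g$ of the one in which $a$ stays. The reflection $i\mapsto 1-i$ maps $S_c$ to $S_{-c}$ and $T_c$ to $T_{-c-1}$. It follows that
\begin{equation}\label{layer}
\kappa(a+g)=\kappa(a)+1,\qquad\kappa(1-a)=-\kappa(a).
\end{equation}

We claim that $\kappa(a)\le\kappa(b)$ whenever $a<b$ are labels which are adjacent at some time. This is clear if both stay in $S_c$. Otherwise both stay in $[j,g+1-j]+cg$ for some $c$. By \eqref{quiet} and $y(j)\le0$, the label at the left end of this interval is at most $h+cg$, and the label at its right end is larger than $h+cg$. So the rule which defines $\kappa$ on $T_c$ is valid at both ends as well. This rule is monotone, and the claim follows.

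By \eqref{layer}, each layer consists of $g$ labels. Let $z\colon\Z\to\Z$ map the layer $c$ increasingly onto $(-h,h]+cg$. Again by \eqref{layer}, $z$ lies in $W_a$ and commutes with $\tau$. By the claim, $z$ preserves the order of any two labels which are ever adjacent. Hence $(zy_t)_t$ is a closed walk whose steps are of the same kinds as before. Its starting point $\bar y=zy$ has the required properties.
\end{proof}

\subsection{Optimal walks can be compressed}

\begin{lm}\label{exists}
Let $m\ge1$ and $g=2h\ge500\,m^2$. For every optimal walk there is a quiet $j\ge g/4$ with $y(j)\le0$.
\end{lm}

\begin{proof}
We know that $\dim X_J\ge g^2/2-\ell_J$. So \eqref{key} gives
\[
N+\frac{g-\fl(f')}2\le m\nu ,
\]
where both terms on the left are non-negative. If $\nu\ge2m$, then $(\nu-2m)^2\le16m\nu$ by Proposition~\ref{quadratic}. So $\nu\le20m$ in any case. With Lemma~\ref{sort} we obtain
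\begin{equation}\label{small}
N\le20m^2,\qquad \fl(f)\ge g-40m^2-2m\ge g-42m^2 .
\end{equation}
At most $80m^2$ elements of $[1,h]$ are not quiet. We can therefore choose quiet $j'<j$ with
\[
j'\le 80m^2+1,\qquad g/4\le j<g/4+80m^2+1 .
\]

Suppose that $y(j)\ge1$. We apply Corollary~\ref{barrier} to a pair of positions and, using \eqref{quiet}, to its translate by $g$.

\emph{First case: $y(j')\ge1$.} Then $y(1-j')<y(j')$. So a wire with $i\le0<f(i)$ either starts in $(1-j',0]$ or ends in $[1,j')$. There are at most $2(j'-1)$ such wires, and the same bound holds for the wires with $i\le g<f(i)$. Hence $\fl(f)\le320m^2$.

\emph{Second case: $y(j')\le0$.} Then $y(j')<y(j)$. So a wire with $i\le0<f(i)$ ends in $[1,j)$, and similarly at $g$. Hence $\fl(f)\le2(j-1)<g/2+160m^2$.

Since $g\ge500\,m^2$, both cases contradict \eqref{small}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The lower bound is Corollary~\ref{lower}. If $m=0$, then $J=I$ and $e(J)=0$, and the theorem is the result of \cite{GY2}. So let $m\ge1$.

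Choose $w\in{}^J\!\Adm$ and an optimal walk. Take $j$ as in Lemma~\ref{exists} and $\bar y$ as in Proposition~\ref{compress}. By Propositions~\ref{walks} and \ref{known}~(3),
\[
\dim\pi\bigl(X_w\cap P_I\bar yP_I/P_I\bigr)=\dim X_J .
\]

Call a position $x\in[1,g]$ low if $\bar y(x)\in(-h,h]$, and high if $\bar y(x)\in(h,3h]$. The set $\bar y([1,g])$ is a system of representatives for the action on $\Z$ of the group generated by $a\mapsto a+n$ and $a\mapsto1-a$. So there are exactly $h$ low and $h$ high positions. The positions in $[1,j]$ are low, and those in $(g-j,g]$ are high. Since $j_0$ and $g-j_r$ are at most $m\le j$, the numbers $s_i$ of high positions in $(j_{i-1},j_i]$ form a pattern $s$. For this pattern, $\alpha_i$ is the number of low positions greater than $j_i$, and $\beta_i$ is the number of high positions at most $j_i$.

By the symmetries of $\bar y$, we have $\bar y(x)\le h$ for $x\le0$ and $\bar y(x)>h$ for $x>g$. The lattice $\bar y\Lambda_u$ is spanned by the $e_{\bar y(x)}$ with $x>u$. It follows that $(\bar y\Lambda_u)_{u\in J}$ lies in $O(s)$: the spaces $A_i$ and $B_i$ are spanned by the $e_{\bar y(x)}$ for the low $x>j_i$ and the high $x\le j_i$, respectively. Since $P_I\subset P$, we conclude that
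\[
\dim X_J\le\dim\bigl(X_J\cap O(s)\bigr).
\]

If $\beta_i>0$, then $j_i>j$, and so $\alpha_i\le h-j$. In the same way $\alpha_i>0$ implies $\beta_i\le h-j$. As $j\ge h/2$, the pattern $s$ is narrow. Proposition~\ref{window} and Lemma~\ref{greedy} now give
\[
\dim\cS_J=\dim X_J\le\frac{g^2}2-\ell_J+Q(s)\le\frac{g^2}2-\ell_J+e(J).
\]
This completes the proof. \qed

\subsection{Comparison with the superspecial KR strata}

\begin{proof}[Proof of Corollary~\ref{not_ssp}]
Write $h=j_i$, so that $n_i,n_{i+1}\ge2$. Take the pattern with $s_i=1$, $t_{i+1}=1$, $s_{i'}=0$ for $i'<i$, and $t_{i'}=0$ for $i'>i+1$. It has $Q(s)=n_i+n_{i+1}-3\ge1$. Hence $\dim\cS_J>g^2/2-\ell_J$.

A superspecial KR stratum is indexed by an element of $W_K\tau$, where $K=\{c,g-c\}$ and $0\le c\le h$. By \cite[Sections 4, 6]{GY1} it is contained in finitely many fibers of $\mathcal A_I\to\mathcal A_K$, each of which is a flag variety $P_K/P_I$. Its image in $\mathcal A_J$ therefore has dimension at most $\ell_K-\ell_{J\cup K}$.

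For $c=h$ this bound equals $g^2/2-\ell_J$. For $c<h$ we have
\[
\ell_K=2c^2+\binom{g-2c}2\le\frac{g^2}{2}-\frac g2,
\]
as one checks at $c=0$ and $c=h-1$ and then deduces by convexity. Adding one element to $J$ lowers $\ell_J$ by at most $(m+1)^2/4\le m^2$, so $\ell_{J\cup K}\ge\ell_J-2m^2$. Since $g/2>2m^2$, the bound is less than $g^2/2-\ell_J$ in this case.
\end{proof}

\end{document}
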